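\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{\bf\Large A complete intersection theorem for shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katona's shadow intersection theorem bounds the $\ell$-th shadow of a $t$-intersecting family of $k$-sets from below, and the complete intersection theorem of Ahlswede and Khachatrian bounds its size from above. We prove a common generalization. For all $n,k,t$ and all $\ell\le t$ we find every linear inequality that bounds the shadow from below in terms of the size. In particular, each Frankl family, from the clique up to the largest one, is the unique $t$-intersecting family of its size with the smallest shadow.

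We also find the exact minimum shadow of an intersecting family of $m$ sets in $\binom{[n]}{k}$, for every $n$ and every $m$ above a constant that depends only on $k$. This was previously known only in ranges where $m=O(n)$ or $m=\Omega(n^{k-2})$. We do the same for the $t$-th shadow of $t$-intersecting families and for families with bounded matching number.
\end{abstract}

\section{Introduction}
Let $n\ge k>\ell\ge1$ and $\cH\subset\binom{[n]}{k}$. The $\ell$-th shadow $\partial_\ell\cH$ consists of the $(k-\ell)$-sets that lie in some member of $\cH$, and $\partial\cH=\partial_1\cH$. A set $A$ precedes a set $B$ in the colex order if $\max(A\triangle B)\in B$. As in \cite{LM}, we write $L_m\cH$ for the first $m$ members of $\cH$ in this order, and we put
\[
EM(n,k,M,a)=\left\{A\in\binom{[n]}{k}: |A\cap[M]|\ge a\right\}.
\]
The Kruskal--Katona theorem \cite{KA68,KR63} says that $L_m\binom{[n]}{k}$ has the smallest $\ell$-th shadow among all families of $m$ $k$-sets. We will use the following extension, which is also proved in \cite{LM}.

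\begin{thm}[Ahlswede, Aydinian and Khachatrian \cite{AAK03}]\label{thm-AAK}
Let $1\le a\le\min\{k,M\}$. If $\cH\subset EM(n,k,M,a)$ and $|\cH|=m$, then $|\partial_\ell\cH|\ge|\partial_\ell L_mEM(n,k,M,a)|$.
\end{thm}

\subsection{The theorems of Katona and Ahlswede--Khachatrian}
A family is $t$-intersecting if any two of its members share at least $t$ elements, and intersecting if this holds with $t=1$. Let $k>t\ge1$ and $n>2k-t$. The basic examples are the Frankl families \cite{FR78}
\[
\cF_r=EM(n,k,t+2r,t+r),\qquad 0\le r\le k-t.
\]
They run from the star $\cF_0$ to the clique $\cF_{k-t}=\binom{[2k-t]}{k}$. We set $\cF_{k-t+1}=\emptyset$. Two central results on $t$-intersecting families are the following.

\begin{thm}[Katona \cite{KA64}]\label{thm-Katona}
If $1\le\ell\le t$ and $\cH\subset\binom{[n]}{k}$ is $t$-intersecting, then
\[
|\partial_\ell\cH|\ge\frac{\binom{2k-t}{k-\ell}}{\binom{2k-t}{k}}\,|\cH|.
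\]
\end{thm}

\begin{thm}[Ahlswede and Khachatrian \cite{AK97}]\label{thm-AK}
If $\cH\subset\binom{[n]}{k}$ is $t$-intersecting, then $|\cH|\le\max_r|\cF_r|$.
\end{thm}

The clique is the only nonempty family that attains Katona's bound, so it is natural to ask for the smallest shadow of a larger $t$-intersecting family. The known answers concern the two ends of the range. Ahlswede, Aydinian and Khachatrian \cite{AAK04} solved the problem for large $m=|\cH|$ on an infinite ground set. For $\ell\le t$ their extremal family is a colex segment of $\cF_{k-t-1}$, which fits into $[n]$ only if $m=O(n)$. Liu and Mubayi \cite{LM} showed that colex segments of the star are optimal once $m$ exceeds a threshold of order $n^{k-t-1}$. In addition, Frankl and Katona \cite{FK} improved the constant in Theorem \ref{thm-Katona} for $\ell<t$ and $m\ge\frac32\binom{2k-t}{k}$, with further improvements for much larger families.

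Our main result holds for all values of the parameters and contains both Theorem \ref{thm-Katona} and Theorem \ref{thm-AK}. Let $r_0$ be the largest index that maximizes $|\cF_r|$. We will see in Lemma \ref{lemma-slopes} that $|\cF_{r_0}|>\dots>|\cF_{k-t}|$ and that the slopes
\[
\lambda_r=\frac{|\partial_\ell\cF_r|-|\partial_\ell\cF_{r+1}|}{|\cF_r|-|\cF_{r+1}|},\qquad r_0\le r\le k-t,
\]
strictly decrease with $r$ when $\ell\le t$. Put $\lambda_{r_0-1}=\infty$.

\begin{thm}\label{thm-main}
Let $k>t\ge\ell\ge1$, $n>2k-t$ and $r_0\le r\le k-t$. If $\cH\subset\binom{[n]}{k}$ is $t$-intersecting, then
\begin{equation}\label{eq-main}
|\partial_\ell\cH|\ge|\partial_\ell\cF_r|+\lambda\left(|\cH|-|\cF_r|\right)
\end{equation}
for every real $\lambda$ with $\lambda_r\le\lambda\le\lambda_{r-1}$. Moreover, if $|\cH|\ge|\cF_r|$, then
\begin{equation}\label{eq-ratio}
\frac{|\partial_\ell\cH|}{|\cH|}\ge\frac{|\partial_\ell\cF_r|}{|\cF_r|},
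\end{equation}
with equality iff $\cH\cong\cF_r$.
\end{thm}

{\bf Remarks.}
\begin{itemize}
\item Theorem \ref{thm-Katona} is the case $r=k-t$, $\lambda=\lambda_{k-t}$ of (\ref{eq-main}). Theorem \ref{thm-AK} is the case $r=r_0$, $\lambda\to\infty$. Our proof uses neither of them.
\item Consider the points $(|\cH|,|\partial_\ell\cH|)$ for all $t$-intersecting $\cH\subset\binom{[n]}{k}$. By (\ref{eq-main}), the vertices of the lower boundary of their convex hull come from $\emptyset,\cF_{k-t},\dots,\cF_{r_0}$. Hence every valid inequality $|\partial_\ell\cH|\ge\alpha|\cH|+\beta$ follows from Theorem \ref{thm-main}.
\item For $t=\ell=1$ and $n>2k$ we have $r_0=0$ and $\lambda_r=1+\frac{2(k-1-r)}{(r+2)(n-2k)}$.
\end{itemize}

Our second result gives the exact minimum between consecutive Frankl families.

\begin{thm}\label{thm-exact}
For every $k$ there is a constant $C=C(k)$ with the following property. Let $k>t\ge\ell\ge1$, let $\cH\subset\binom{[n]}{k}$ be $t$-intersecting with $|\cH|=m\ge C$, and let $r$ be the largest index with $m\le|\cF_r|$. If $\ell=t$, or if $m\ge C|\cF_{r+1}|$, then
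\[
|\partial_\ell\cH|\ge|\partial_\ell L_m\cF_r|.
\]
\end{thm}

{\bf Remarks.}
\begin{itemize}
\item The bound is attained, since $L_m\cF_r$ is $t$-intersecting. The results of \cite{AAK04} and \cite{LM} described above correspond to $r=k-t-1$ and $r=0$.
\item For $\ell>t$ and large $m$, colex segments of the star are optimal \cite{AAK04}. So for intersecting families the minimum of $|\partial_\ell\cH|$ is now known for all $n$ and $\ell$, apart from finitely many $m$ for each $k$.
\end{itemize}

\subsection{Frankl's theorem}
Let $\nu(\cH)$ be the largest number of pairwise disjoint members of $\cH$. The case $t=1$ of Theorem \ref{thm-Katona} has the following extension, which Frankl used in his work on the Erd\H{o}s matching conjecture.

\begin{thm}[Frankl \cite{FR91,FR13}]\label{thm-Frankl}
If $\cH\subset\binom{[n]}{k}$ and $\nu(\cH)\le s$, then $|\partial\cH|\ge|\cH|/s$.
\end{thm}

Here the role of the Frankl families is played by
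\[
\cG_r=EM\left(n,k,(r+1)(s+1)-1,r+1\right),\qquad 0\le r\le k-1,
\]
all of which have matching number at most $s$. Liu and Mubayi \cite{LM} proved that $L_m\cG_0$ has the smallest shadow when $m\ge(c(k,s)+o(1))\binom{n}{k-2}$, for an explicit $c(k,s)$. We obtain the exact form of Theorem \ref{thm-Frankl} under a condition on $m$ that does not involve $n$.

\begin{thm}\label{thm-matching}
For all $k\ge2$ and $s\ge1$ there is a constant $C=C(k,s)$ with the following property. Let $\cH\subset\binom{[n]}{k}$ satisfy $\nu(\cH)\le s$ and $|\cH|=m\ge C$, and let $r$ be the largest index with $m\le|\cG_r|$. Then
\[
|\partial\cH|\ge|\partial L_m\cG_r|.
\]
\end{thm}

In Theorems \ref{thm-exact} and \ref{thm-matching} the condition $m\ge C$ forces $n$ to be large. Hence $m\le|\cF_0|$ by \cite{EKR} in the first case and $m\le|\cG_0|$ by \cite{ER65} in the second, so the index $r$ exists.

\section{Proofs}
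The proof of Theorem \ref{thm-main} builds on the pushing--pulling method of Ahlswede and Khachatrian \cite{AK99} (see \cite{Fil} for a weighted version). That method makes a family symmetric on longer and longer initial segments of $[n]$, for as long as this is profitable. We apply it to the quantity $\lambda|\cH|-|\partial_\ell\cH|$. The new point is to continue through the unprofitable steps. Each of them loses at most as much as the passage from one Frankl family to the next, so the losses telescope.

\subsection{Shifting}
For $i<j$, the shift $S_{ij}$ replaces $j$ by $i$ in every member of $\cH$ that contains $j$ but not $i$, unless the resulting set is already in $\cH$. A family is shifted if it is fixed by all the $S_{ij}$. Equivalently, together with $\{y_1<\dots<y_k\}$ it contains every left shift of this set, that is, every $\{x_1<\dots<x_k\}$ with $x_i\le y_i$ for all $i$.

\begin{fact}[see \cite{FR87}]\label{fact-shift}
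The shift $S_{ij}$ preserves the size and the $t$-intersecting property, does not increase $\nu$, and satisfies $\partial_\ell S_{ij}(\cH)\subset S_{ij}(\partial_\ell\cH)$. Every family can be made shifted by finitely many shifts.
\end{fact}

For a finite set $A$ of positive integers, let $\iota(A)$ be the largest $j\ge0$ with $[j]\subset A$. The following formula is folklore.

\begin{lemma}\label{lemma-formula}
If $\cH$ is a shifted uniform family, then $|\partial_\ell\cH|=\sum_{A\in\cH}\binom{\iota(A)}{\ell}$.
\end{lemma}
\begin{proof}
Let the members of $\cH$ have size $u$. Both sides vanish if $u<\ell$. Otherwise, for a $(u-\ell)$-set $G$, form $G^+$ by adding the $\ell$ smallest positive integers missing from $G$. This is a left shift of every $u$-set containing $G$, so $G\in\partial_\ell\cH$ iff $G^+\in\cH$. Finally, $G^+=A$ iff $G$ is obtained from $A$ by deleting $\ell$ elements of $[\iota(A)]$.
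\end{proof}

\subsection{The weights of the Frankl families}
Until the end of Section \ref{sec-main} we assume that $k>t\ge\ell\ge1$ and $n>2k-t$. Given a real number $\lambda$, define the weight of a family by
\[
w(\cH)=\sum_{A\in\cH}\left(\lambda-\binom{\iota(A)}{\ell}\right).
\]
If $\cH$ is shifted, then $w(\cH)=\lambda|\cH|-|\partial_\ell\cH|$ by Lemma \ref{lemma-formula}. For $0\le u\le M$ let
\[
\rho(M,u)=\frac{\binom{M}{u-\ell}}{\binom{M}{u}}=\prod_{i=1}^{\ell}\frac{u-\ell+i}{M-u+i},
\qquad
w_M(u)=\binom{M}{u}\left(\lambda-\rho(M,u)\right).
\]
Notice that $\rho(M,u-1)\le\rho(M,u)$, and that the inequality is strict for $u\ge\ell$.

A block is a family $\{P\cup Y:P\in\binom{[M]}{u}\}$ with a fixed $Y\subset[M+1,n]$. If $u<M$ or $M+1\notin Y$, then $\iota(P\cup Y)=\iota(P)$ for every $P$. In that case Lemma \ref{lemma-formula}, applied to $\binom{[M]}{u}$, shows that the block has weight $w_M(u)$.

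For $0\le r\le k-t$ put $\delta_r=w(\cF_r)-w(\cF_{r+1})$. When $r$ is given we use the notation
\begin{equation}\label{eq-notation}
M=t+2r,\qquad a=t+r,\qquad d=k-t-r,\qquad N=n-M-1.
\end{equation}
Then $N\ge2d$. Suppose that $r<k-t$. The members of $\cF_r\setminus\cF_{r+1}$ are the $k$-sets with $a$ elements in $[M]$ that avoid $M+1$ and $M+2$. The members of $\cF_{r+1}\setminus\cF_r$ are the $k$-sets with $a-1$ elements in $[M]$ that contain $M+1$ and $M+2$. Splitting both families into blocks, we get
\begin{equation}\label{eq-delta}
\delta_r=\binom{N-1}{d}w_M(a)-\binom{N-1}{d-1}w_M(a-1).
\end{equation}
Define
\[
\rho_r=\rho(M,a)=\prod_{i=1}^{\ell}\left(1+\frac{t-\ell}{r+i}\right),\qquad
\sigma_r=\frac{\rho(M,a-1)}{\rho(M,a)}=\frac{t+r-\ell}{t+r}\cdot\frac{r+1}{r+\ell+1}.
\]
Also let $\theta_{k-t}=0$ and
\[
\theta_r=\frac{a}{r+1}\cdot\frac{d}{N-d}=\frac{t+r}{r+1}\cdot\frac{k-t-r}{n-k-r-1}\qquad\text{for }r<k-t.
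\]
With $K_r=|\cF_r\setminus\cF_{r+1}|>0$, equation (\ref{eq-delta}) becomes
\begin{equation}\label{eq-delta2}
\delta_r=K_r\left((\lambda-\rho_r)-\theta_r(\lambda-\sigma_r\rho_r)\right).
\end{equation}
This formula also holds for $r=k-t$.

\begin{lemma}\label{lemma-slopes}
The following hold.
\begin{itemize}
\item[(a)] $|\cF_r|>|\cF_{r+1}|$ iff $\theta_r<1$ iff $r\ge r_0$. If $r_0\le r<k-t$, then $N>2d$.
\item[(b)] $\lambda_{r_0}>\lambda_{r_0+1}>\dots>\lambda_{k-t}$.
\item[(c)] If $r\ge r_0$, then $\delta_r$ has the same sign as $\lambda-\lambda_r$. If $r<r_0$ and $\lambda>\rho_r$, then $\delta_r<0$.
\end{itemize}
\end{lemma}
\begin{proof}
Comparing the coefficients of $\lambda$ in (\ref{eq-delta2}) gives $|\cF_r|-|\cF_{r+1}|=K_r(1-\theta_r)$. Both factors of $\theta_r$ are nonincreasing in $r$, because $t\ge1$ and $k-t\le n-k-1$. This proves the equivalences in (a). If $r_0\le r<k-t$, then the second factor $d/(N-d)$ is less than $1$. Hence $N>2d$ and $\theta_{r+1}<\theta_r$.

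For $r\ge r_0$ we have $\delta_r=(|\cF_r|-|\cF_{r+1}|)(\lambda-\lambda_r)$, which is the first part of (c). Together with (\ref{eq-delta2}) this gives
\[
\lambda_r=\rho_r\left(1+\frac{\theta_r}{1-\theta_r}(1-\sigma_r)\right).
\]
Since $\ell\le t$, the positive numbers $\rho_r$ and $1-\sigma_r$ are nonincreasing in $r$, and (b) follows. Finally, if $\theta_r\ge1$ and $\lambda>\rho_r$, then $\delta_r\le K_r(\sigma_r-1)\rho_r<0$ by (\ref{eq-delta2}).
\end{proof}

\subsection{Main Lemma}
Call a family $M$-symmetric if it is invariant under all permutations of $[M]$. Let $1\le M<2k-t$, and let $\cH\subset\binom{[n]}{k}$ be shifted, $t$-intersecting and $M$-symmetric. The type of a set $A$ is $|A\cap[M+1]|$. For $1\le a\le M$ define
\begin{align*}
\cA_a&=\left\{Y\subset[M+2,n]: P\cup Y\in\cH\text{ for all }P\in\tbinom{[M]}{a}\right\},\\
\cB_a&=\left\{Y\subset[M+2,n]: P\cup\{M+1\}\cup Y\in\cH\text{ for all }P\in\tbinom{[M]}{a-1}\right\}.
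\end{align*}
By symmetry, ``for all'' can be replaced by ``for some''. Both families are $(k-a)$-uniform and shifted on $[M+2,n]$, and $\cB_a\subset\cA_a$. Put $\cY_a=\cA_a\setminus\cB_a$, and $\cY_a=\emptyset$ for $a\notin[M]$. Then $\cH$ is $(M+1)$-symmetric iff every $\cY_a$ is empty.

Let $\cI$ be a shifted family on $[M+2,n]$ with $\cB_a\subset\cI\subset\cA_a$. We form $\cH[a,\cI]$ from $\cH$ by replacing the members of type $a$ with all sets $Q\cup Y$, where $Q\in\binom{[M+1]}{a}$ and $Y\in\cI$. This adds and removes whole blocks, so
\begin{equation}\label{eq-change}
w(\cH[a,\cI])-w(\cH)=|\cI\setminus\cB_a|\,w_M(a-1)-|\cA_a\setminus\cI|\,w_M(a).
\end{equation}
The second part of the next lemma is the exchange argument of \cite{AK99}.

\begin{lemma}\label{lemma-exchange}
The family $\cH'=\cH[a,\cI]$ is shifted and $M$-symmetric. It is $t$-intersecting in each of the following cases:
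\begin{itemize}
\item[(a)] $\cI=\cB_a$;
\item[(b)] $2a\ne M+t$ and $\cY_{M+t-a}=\emptyset$;
\item[(c)] $2a=M+t$ and $\cI$ is intersecting.
\end{itemize}
\end{lemma}
\begin{proof}
Symmetry is clear. Let $A\in\cH'$, and let $A'$ arise from $A$ by replacing $y\in A$ with some $x<y$, $x\notin A$. We show that $A'\in\cH'$. If neither set has type $a$, this holds because $\cH$ is shifted. If both have type $a$, it holds because $\cI$ is shifted. In the remaining cases $x\le M+1<y$.

Suppose that $A'$ has type $a$, so $A\in\cH$. Replace $y$ in $A$ by $M+1$ if $M+1\notin A$, and by $x$ otherwise. The result is a member of $\cH$ of type $a$ that contains $M+1$. Hence $A'\setminus[M+1]\in\cB_a\subset\cI$ and $A'\in\cH'$. Suppose instead that $A$ has type $a$, and let $Y=A\setminus[M+1]\in\cA_a$. The set $A'$ contains some $P\in\binom{[M]}{a}$ and is a left shift of $P\cup Y\in\cH$. As $A'$ has type $a+1$, it lies in $\cH'$. So $\cH'$ is shifted.

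In case (a) we have $\cH'\subset\cH$. For the other cases, consider a set $A\in\cH'\setminus\cH$. It has the form $A=P\cup\{M+1\}\cup Y$ with $P\in\binom{[M]}{a-1}$ and $Y\in\cY_a$.

\begin{claim}\label{claim-conflict}
Let $B\in\cH$ have type $b$, and let $Z=B\setminus[M+1]$. If $|A\cap B|<t$, then $b=M+t-a$, $Z\in\cY_b$ and $Y\cap Z=\emptyset$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim-conflict}]
For each $i$ in the nonempty set $[M]\setminus P$, the set $A_i=P\cup\{i\}\cup Y$ lies in $\cH$, so $|A_i\cap B|\ge t$. This forces $i\in B$, $M+1\notin B$ and $|A_i\cap B|=t$. In particular $[M]\setminus P\subset B$, $1\le b\le M$ and $Z\in\cA_b$.

Fix such an $i$. Replacing any $z\in A_i\cap B$ by $M+1$ in $B$ gives a set that meets $A_i$ in $t-1$ elements, and so is not in $\cH$. Taking $z=i$ shows that $Z\notin\cB_b$. Since $\cH$ is shifted, no such $z$ exceeds $M+1$, so $Y\cap Z=\emptyset$. Therefore $t=|A_i\cap B|=a+b-M$.
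\end{proof}

By the claim, in cases (b) and (c) the set $A$ meets every member of $\cH'\cap\cH$ in at least $t$ elements. Now let $A^*=P^*\cup\{M+1\}\cup Y^*\in\cH'\setminus\cH$, and suppose that $|A\cap A^*|<t$. Choose $i\in[M]\setminus P^*$. Then $B=P^*\cup\{i\}\cup Y^*\in\cH$ has type $a$, and $|A\cap B|\le|A\cap A^*|<t$. The claim gives $2a=M+t$ and $Y\cap Y^*=\emptyset$, which is impossible in both cases.
\end{proof}

From now on $\lambda$ is irrational, so no $w_M(u)$ vanishes. Let $W(M)$ be the largest weight of a shifted, $t$-intersecting, $M$-symmetric subfamily of $\binom{[n]}{k}$. Clearly $W(M)\ge W(M+1)$.

\begin{lemma}[Main Lemma]\label{lemma-main}
Let $1\le M<2k-t$. Suppose that $\cH$ attains $W(M)$ and is not $(M+1)$-symmetric. Then $M=t+2r$ for some $r\ge r_0$ with $\lambda>\lambda_r$, and
\[
W(M)\le W(M+1)+\delta_r.
\]
If equality holds, then $\cF_r\subset\cH$.
\end{lemma}
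\begin{proof}
Consider any $a$ with $\cY_a\ne\emptyset$. By Lemma \ref{lemma-exchange}(a), the weight of $\cH[a,\cB_a]$ is at most $w(\cH)$, so (\ref{eq-change}) gives $w_M(a)>0$. Thus $\lambda>\rho(M,a)\ge\rho(M,a-1)$, and $w_M(a-1)>0$ as well.

Let $b=M+t-a$, and suppose that $b\ne a$. If $\cY_b=\emptyset$, then $\cH[a,\cA_a]$ is $t$-intersecting by Lemma \ref{lemma-exchange}(b) and has larger weight than $\cH$, a contradiction. So $\cY_b\ne\emptyset$. Then $w_M(b)$ and $w_M(b-1)$ are positive, and $a,b\le M$ implies $a,b\ge t\ge\ell$. Apply Lemma \ref{lemma-exchange}(a) to type $b$, and then apply Lemma \ref{lemma-exchange}(b) to the new family with type $a$ and $\cI=\cA_a$. We can also do this with $a$ and $b$ interchanged. By the maximality of $w(\cH)$,
\[
|\cY_a|\,w_M(a-1)\le|\cY_b|\,w_M(b)\qquad\text{and}\qquad|\cY_b|\,w_M(b-1)\le|\cY_a|\,w_M(a).
\]
The product of these two inequalities contradicts
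\[
\frac{w_M(a-1)}{w_M(a)}\cdot\frac{w_M(b-1)}{w_M(b)}>\frac{a}{M-a+1}\cdot\frac{b}{M-b+1}=\frac{ab}{(b-t+1)(a-t+1)}\ge1.
\]

Hence $2a=M+t$. Since $a\le M$, we have $M=t+2r$ and $a=t+r$ with $0\le r<k-t$, and we have seen that $\lambda>\rho_r$. In the notation of (\ref{eq-notation}), $\cY_a$ is a family of $d$-subsets of the $N$-set $[M+2,n]$. Write $|\cY_a|=y\binom{N}{d}$, where $0<y\le1$.

An $a$-subset and an $(a-1)$-subset of $[M]$ can meet in exactly $t-1$ elements. So every member of $\cA_a$ meets every member of $\cB_a$. Choose a point $v$ that lies in at least $\frac dN|\cY_a|$ members of $\cY_a$. Then $\cB_a\cup\{Y\in\cY_a:v\in Y\}$ is intersecting. Apply shifts within $[M+2,n]$ until it becomes a shifted family $\cI$. This family is intersecting and has the same size. Moreover $\cB_a\subset\cI\subset\cA_a$, because $\cB_a$ and $\cA_a$ are shifted.

The family $\cH[a,\cI]$ is $(M+1)$-symmetric, and it is $t$-intersecting by Lemma \ref{lemma-exchange}(c). Since $w_M(a)$ and $w_M(a-1)$ are positive, (\ref{eq-change}) and (\ref{eq-delta}) give
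\[
0\le W(M)-W(M+1)\le y\binom{N}{d}\left(\frac{N-d}{N}\,w_M(a)-\frac dN\,w_M(a-1)\right)=y\,\delta_r.
\]
Thus $\delta_r\ge0$. By Lemma \ref{lemma-slopes}(c) and the irrationality of $\lambda$, we get $r\ge r_0$, $\lambda>\lambda_r$ and $\delta_r>0$. The desired inequality follows from $y\le1$.

Equality requires $y=1$. In that case $\cH$ contains $[r+1,M]\cup[n-d+1,n]$, and every member of $\cF_r$ is a left shift of this set.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}\label{sec-main}
\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix an irrational $\lambda$ with $\lambda_r<\lambda<\lambda_{r-1}$. By Lemma \ref{lemma-slopes}, the indices $i\ge r_0$ with $\lambda>\lambda_i$ are exactly $r,\dots,k-t$, and $\delta_i>0$ for each of them.

\begin{claim}\label{claim-shifted}
$\cF_r$ is the unique shifted $t$-intersecting family of maximum weight.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim-shifted}]
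A nonempty shifted $(2k-t)$-symmetric family contains $[k]$, and hence the whole clique $\cF_{k-t}$. Any other $k$-set meets some member of the clique in fewer than $t$ elements. Since $w(\cF_{k-t})=\delta_{k-t}>0$, we get $W(2k-t)=w(\cF_{k-t})$.

For $r\le i<k-t$, Lemma \ref{lemma-main} gives
\[
W(t+2i)\le W(t+2i+1)+\delta_i=W(t+2i+2)+w(\cF_i)-w(\cF_{i+1}).
\]
Also $W(t+2i)\ge w(\cF_i)$. By downward induction, $W(t+2i)=w(\cF_i)$ for all $i\ge r$, and equality holds in the display.

Let $\cH$ be a shifted $t$-intersecting family of maximum weight. It is trivially $1$-symmetric. Applying Lemma \ref{lemma-main} with $M=1,\dots,t+2r-1$ in turn shows that it is $(t+2r)$-symmetric. So $w(\cH)=w(\cF_r)$, and $|\cH|=|\cF_r|$ because $\lambda$ is irrational. If $r=k-t$, then $\cH$ is the clique. Otherwise $w(\cH)=W(t+2r+1)+\delta_r$ with $\delta_r>0$, so $\cH$ is not $(t+2r+1)$-symmetric. The equality case of Lemma \ref{lemma-main} gives $\cF_r\subset\cH$, and hence $\cH=\cF_r$.
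\end{proof}

By Fact \ref{fact-shift} and Claim \ref{claim-shifted}, every $t$-intersecting $\cH$ satisfies $\lambda|\cH|-|\partial_\ell\cH|\le w(\cF_r)$. This is (\ref{eq-main}), and it extends by continuity to all real $\lambda$ with $\lambda_r\le\lambda\le\lambda_{r-1}$.

The ratio $|\partial_\ell\cF_r|/|\cF_r|$ is a weighted average of $\lambda_r,\dots,\lambda_{k-t}$, so it is at most $\lambda_r$. Therefore (\ref{eq-main}) with some $\lambda>\lambda_r$ implies (\ref{eq-ratio}), with strict inequality if $|\cH|>|\cF_r|$.

It remains to treat a family with $|\cH|=|\cF_r|$ and $|\partial_\ell\cH|=|\partial_\ell\cF_r|$. By (\ref{eq-ratio}), no sequence of shifts decreases its shadow, and by Claim \ref{claim-shifted} some sequence turns it into $\cF_r$. The next claim lets us go back along this sequence, and so completes the proof.

\begin{claim}\label{claim-unshift}
Let $\cH$ be $t$-intersecting and $\cH'=S_{ij}(\cH)$. If $\cH'\cong\cF_r$ and $|\partial_\ell\cH|=|\partial_\ell\cH'|$, then $\cH\cong\cF_r$.
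\end{claim}

To prove the claim, use the notation of (\ref{eq-notation}) and write $\cH'=\{A:|A\cap X|\ge a\}$ with $|X|=M$. If $X$ contains both or neither of $i,j$, then $\cH=\cH'$. So let $\{i,j\}=\{x,z\}$ with $x\in X$ and $z\notin X$. Consider the pairs $(P,Y)$ with
\[
P\in\binom{X\setminus\{x\}}{a-1},\qquad Y\in\binom{[n]\setminus(X\cup\{z\})}{d}.
\]
For each pair, exactly one $c(P,Y)\in\{x,z\}$ satisfies $P\cup Y\cup\{c(P,Y)\}\in\cH$. On all other sets $\cH$ and $\cH'$ agree. Hence it suffices to show that $c$ is constant.

Suppose that $c(P,Y)\ne c(P',Y)$, where $|P\cap P'|=a-2$. Then $r\ge1$, so we can choose $Q\subset P\cap P'$ with $|Q|=a-1-\ell$. Both $Q\cup Y\cup\{x\}$ and $Q\cup Y\cup\{z\}$ lie in $\partial_\ell\cH$, and hence in $S_{ij}(\partial_\ell\cH)$. The second has fewer than $a-\ell$ elements in $X$, so it is not in $\partial_\ell\cH'$. By Fact \ref{fact-shift}, $|\partial_\ell\cH'|<|\partial_\ell\cH|$, a contradiction. Any two choices of $P$ are joined by a sequence of single exchanges, so $c$ depends only on $Y$.

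There are choices $P,P'$ with $|P\cap P'|=t-1$. Since $\cH$ is $t$-intersecting, disjoint sets $Y,Y'$ therefore have the same value of $c$. If $d=0$, there is only one $Y$. If $d\ge1$, then $N>2d$ by Lemma \ref{lemma-slopes}(a), so the Kneser graph on the $d$-subsets of an $N$-set is connected. In both cases $c$ is constant.
\end{proof}

\subsection{Proof of Theorems \ref{thm-exact} and \ref{thm-matching}}
We treat the two theorems together. In the setting of Theorem \ref{thm-exact}, call a family admissible if it is $t$-intersecting, and let $(h,q,M_0)=(t,2,t)$. In the setting of Theorem \ref{thm-matching}, call it admissible if its matching number is at most $s$, and let $(h,q,M_0)=(1,s+1,s)$ and $\ell=1$. For $0\le r\le k-h$ put
\[
M_r=M_0+qr,\qquad d_r=k-h-r,\qquad\cE_r=EM(n,k,M_r,h+r),\qquad\rho_r=\rho(M_r,h+r).
\]
Thus $\cE_r$ is $\cF_r$ or $\cG_r$, and $M_r<qk$. If $\ell=h$, then $\rho_r$ does not depend on $r$: it equals $1$ in the first setting and $1/s$ in the second. If $\ell<h$, then $\rho_r$ strictly decreases with $r$. We may assume that $n\ge qk$.

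We use the decomposition of a shifted family by tails, which goes back to Frankl \cite{FR91} and appears in this form in Frankl and Katona \cite{FK}. Let $\cH$ be shifted and admissible. By a lemma of Frankl \cite{FR78,FR87}, every $A\in\cH$ lies in some $\cE_r$. The largest such $r$ is the level of $A$. A tail of level $r$ is a set $T=\{x_1<\dots<x_{d_r}\}\subset[n]$ with $x_i>M_{r+i}$ for all $i$. The sets of level $r$ are exactly the unions $P\cup T$, where $T$ is a tail of level $r$ and $P\in\binom{[M_r]}{h+r}$. For such a tail let
\[
\cH_T=\left\{P\in\tbinom{[M_r]}{h+r}:P\cup T\in\cH\right\}.
\]
Each $\cH_T$ is shifted, and $\iota(P\cup T)=\iota(P)$ because $M_r+1\notin T$. So Lemma \ref{lemma-formula} gives
\begin{equation}\label{eq-tails}
|\cH|=\sum_T|\cH_T|\qquad\text{and}\qquad|\partial_\ell\cH|=\sum_T|\partial_\ell\cH_T|.
\end{equation}
Call $T$ full if $\cH_T=\binom{[M_r]}{h+r}$, and partial if it is not full and $\cH_T\ne\emptyset$. Sperner's double counting bound \cite{Sp} says that
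\begin{equation}\label{eq-Sperner}
|\partial_\ell\cH_T|\ge\rho_r|\cH_T|,\quad\text{with strict inequality if $T$ is partial.}
\end{equation}
Call $T$ far if it is full, $T\ne\emptyset$ and $\min T>qk$.

\begin{lemma}\label{lemma-tails}
Let $\cH$ be shifted and admissible, and let $T\ne\emptyset$ be a full tail of level $r$.
\begin{itemize}
\item[(a)] The set $T^-=T\setminus\{\min T\}$ is a partial tail of level $r+1$.
\item[(b)] If $T$ is far, then $\cH\subset\cE_r$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $M=M_r$, $d=d_r$ and $T=\{x_1<\dots<x_d\}$.

(a) Clearly $T^-$ is a tail of level $r+1$. Shifting $x_1$ to $M+1$ shows that $\cH_{T^-}\ne\emptyset$. Suppose that $T^-$ is full. In the first setting, the shifted family $\cH$ then contains both
\[
[t+r]\cup\{M+2i+1:1\le i\le d\}\qquad\text{and}\qquad[r+2,M+2]\cup\{M+2i:2\le i\le d\}.
\]
These sets share only $t-1$ elements, a contradiction.

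In the second setting, split $[r+2,M_{r+1}]$ into $s$ sets $P_1,\dots,P_s$ of size $r+2$, and let $P_0=[r+1]\cup\{M_{r+1}+1\}$. For $u\ge1$ the set $P_u\cup T^-$ lies in $\cH$ because $T^-$ is full. The set $P_0\cup T^-$ lies in $\cH$ because it is a left shift of $[r+1]\cup T$. Hence the sets
\[
P_u\cup\{M_{r+i}+1-u:2\le i\le d\},\qquad 0\le u\le s,
\]
are $s+1$ pairwise disjoint members of $\cH$, a contradiction.

(b) If $\cH\not\subset\cE_r$, then by shiftedness $\cH$ contains $A=[h+r-1]\cup[M+1,M+d+1]$, which is a subset of $[qk]$. In the first setting, $A$ meets $[r+1,M]\cup T\in\cH$ in only $t-1$ elements. In the second, $[qk]\setminus A$ splits into $s$ sets, each with $r+1$ elements in $[M]$ and $d$ elements outside $[M]$. Each of them is a left shift of a set $P\cup T\in\cH$, so $\nu(\cH)>s$. Both conclusions contradict admissibility.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-exact} and \ref{thm-matching}]
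All implicit constants depend only on $k$ and $q$. By Fact \ref{fact-shift}, we may assume that $\cH$ is shifted and has the smallest $\ell$-th shadow among admissible families of $m$ sets in $\binom{[n]}{k}$. By Theorem \ref{thm-AAK}, it suffices to show that $\cH\subset\cE_r$.

Since $m$ is large and $|\cE_{k-h}|=O(1)$, we have $d:=d_r\ge1$. Let $x\le n$ be the least integer for which $\cE=EM(x,k,M_r,h+r)$ has at least $m$ members. Then
\[
m=\binom{M_r}{h+r}\binom{x}{d}+O(x^{d-1})\qquad\text{and}\qquad|\partial_\ell\cE|\le\binom{M_r}{h+r-\ell}\binom{x}{d}+O(x^{d-1}).
\]
Comparing $\cH$ with an $m$-element subfamily of $\cE$ and using (\ref{eq-tails}), we obtain
\begin{equation}\label{eq-excess}
\sum_T\left(|\partial_\ell\cH_T|-\rho_r|\cH_T|\right)=|\partial_\ell\cH|-\rho_rm\le O\left(m^{1-1/d}\right).
\end{equation}
There are only $O(1)$ possible families $\cH_T$. So $|\cH_T|=O(1)$, and every positive term of this sum is $\Omega(1)$.

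\medskip
{\bf Case 1: $\ell=h$.} Let $p$ be the number of partial tails. All the $\rho_i$ are equal, so (\ref{eq-Sperner}) and (\ref{eq-excess}) give
\begin{equation}\label{eq-partial}
p=O\left(m^{1-1/d}\right).
\end{equation}
By Lemma \ref{lemma-tails}(a), a full tail $T\ne\emptyset$ is determined by $\min T$ and a partial tail. Hence at most $qkp+1$ full tails are not far. It follows from (\ref{eq-tails}) and (\ref{eq-partial}) that there are $\Omega(m)$ far tails. In particular $p\ge1$.

If a far tail has level $i$, then $\cH\subset\cE_i$ by Lemma \ref{lemma-tails}(b), so every member of $\cH$ has level at least $i$. Therefore all far tails have the same level $i$. As $m\le|\cE_i|$, we have $i\le r$. If $i=r$ we are done, so suppose that $i<r$, and put $e=d_i\ge d+1$.

Let $z$ be the largest value of $\min T$ over all far tails. There are at most $zp$ far tails, so $m=O(zp)$. By shiftedness, every $e$-subset of $[qk+1,z]$ is a full tail. By Lemma \ref{lemma-tails}(a), every $(e-1)$-subset of $[qk+2,z]$ is then a partial tail. Thus $p\ge\binom{z-qk-1}{e-1}$, and $z=O(p^{1/(e-1)})$. Consequently $p=\Omega(m^{1-1/e})$. Since $e>d$, this contradicts (\ref{eq-partial}) for large $m$.

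\medskip
{\bf Case 2: $\ell<h$ and $m\ge C|\cE_{r+1}|$.} Here $|\cE_{r+1}|=\Theta(n^{d-1})$ and $m=O(n^d)$, so the right side of (\ref{eq-excess}) is $O(n^{d-1})$. There are $O(n^{d-1})$ tails of level greater than $r$, and they contribute at least $-O(n^{d-1})$ to the sum. All other terms are nonnegative by (\ref{eq-Sperner}). The term of $T$ is positive if $T$ is a partial tail of level $r$, and also if $T$ has level less than $r$ and $\cH_T\ne\emptyset$. So there are $O(n^{d-1})$ tails of these two kinds.

Finally, only $O(n^{d-1})$ tails of level $r$ have $\min T\le qk$. If there were no far tail of level $r$, then (\ref{eq-tails}) would give $m=O(n^{d-1})$, which is false when $C$ is large. So there is one, and $\cH\subset\cE_r$ by Lemma \ref{lemma-tails}(b).
\end{proof}

\section{Concluding Remarks}
Theorem \ref{thm-exact} does not give the exact minimum for bounded $m$, nor for $\ell<t$ and $|\cF_{r+1}|<m<C|\cF_{r+1}|$. Some condition on $m$ is needed. Let $t=\ell=1$, $k\ge4$, $n>2k$ and $m=\binom{2k-1}{k}+1$, so that $r=k-2$. In the clique $\binom{[2k-1]}{k}$, replace $[k,2k-1]$ by the two sets $[k-1]\cup\{2k\}$ and $[k-1]\cup\{2k+1\}$. The resulting family $\cH$ is intersecting, has $m$ members, and satisfies
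\[
|\partial\cH|\le\binom{2k-1}{k}+2(k-1)<\binom{2k-1}{k}+\frac1k\binom{2k-2}{k-1}+k-1=|\partial L_m\cF_{k-2}|.
\]

The proof of Theorem \ref{thm-main} relies on the monotonicity of the slopes $\lambda_r$, which can fail for $\ell>t$. We do not know whether $\lambda|\cH|-|\partial_\ell\cH|$ is still always maximized by a Frankl family or by the empty family in that case.

Finally, one can ask for an analogue of Theorem \ref{thm-main} for the matching number. Let $n\ge k(s+1)$ and $\lambda>0$. Among families with $\nu(\cH)\le s$, is $\lambda|\cH|-|\partial\cH|$ always maximized by one of $\emptyset,\cG_0,\dots,\cG_{k-1}$? For $\lambda\le1/s$ this is Theorem \ref{thm-Frankl}. For large $\lambda$ it would imply that one of the $\cG_r$ has maximum size, as the Erd\H{o}s matching conjecture \cite{ER65} predicts. See \cite{CSW} for recent progress on that conjecture.

\begin{thebibliography}{99}
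\bibitem{AAK03} R. Ahlswede, H. Aydinian and L. H. Khachatrian. More about shifting techniques. \emph{European J. Combin.} 24 (2003), 551--556.
\bibitem{AAK04} R. Ahlswede, H. Aydinian and L. H. Khachatrian. On shadows of intersecting families. \emph{Combinatorica} 24 (2004), 555--566.
\bibitem{AK97} R. Ahlswede and L. H. Khachatrian. The complete intersection theorem for systems of finite sets. \emph{European J. Combin.} 18 (1997), 125--136.
\bibitem{AK99} R. Ahlswede and L. H. Khachatrian. A pushing-pulling method: new proofs of intersection theorems. \emph{Combinatorica} 19 (1999), 1--15.
\bibitem{CSW} C. Chi, S. Sun and Y. Wang. A proof of the Erd\H{o}s matching conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables. arXiv:2610.16203.
\bibitem{ER65} P. Erd\H{o}s. A problem on independent $r$-tuples. \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 8 (1965), 93--95.
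\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado. Intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford} 12 (1961), 313--320.
\bibitem{Fil} Y. Filmus. The weighted complete intersection theorem. \emph{J. Combin. Theory Ser. A} 151 (2017), 84--101.
\bibitem{FR78} P. Frankl. The Erd\H{o}s--Ko--Rado theorem is true for $n=ckt$. In \emph{Combinatorics (Keszthely, 1976)}, Vol.~I, North-Holland, 1978, 365--375.
\bibitem{FR87} P. Frankl. The shifting technique in extremal set theory. In \emph{Surveys in Combinatorics 1987}, Cambridge Univ. Press, 1987, 81--110.
\bibitem{FR91} P. Frankl. Shadows and shifting. \emph{Graphs Combin.} 7 (1991), 23--29.
\bibitem{FR13} P. Frankl. Improved bounds for Erd\H{o}s' matching conjecture. \emph{J. Combin. Theory Ser. A} 120 (2013), 1068--1072.
\bibitem{FK} P. Frankl and G. O. H. Katona. On strengthenings of the intersecting shadow theorem. arXiv:2101.03015.
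\bibitem{KA64} G. O. H. Katona. Intersection theorems for systems of finite sets. \emph{Acta Math. Acad. Sci. Hungar.} 15 (1964), 329--337.
\bibitem{KA68} G. O. H. Katona. A theorem of finite sets. In \emph{Theory of Graphs (Tihany, 1966)}, Akad\'emiai Kiad\'o, 1968, 187--207.
\bibitem{KR63} J. B. Kruskal. The number of simplices in a complex. In \emph{Mathematical Optimization Techniques}, Univ. of California Press, 1963, 251--278.
\bibitem{LM} X. Liu and D. Mubayi. Tight bounds for Katona's shadow intersection theorem. arXiv:2005.06999.
\bibitem{Sp} E. Sperner. Ein Satz \"uber Untermengen einer endlichen Menge. \emph{Math. Z.} 27 (1928), 544--548.
\end{thebibliography}
\end{document}
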